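# A short proof of global existence for the Boltzmann–Compton equation with a singular kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés and Escobedo proved that the Boltzmann equation for Compton scattering, with a truncated kernel that remains singular at zero energy, has global measure solutions. We give a short, self-contained proof. We construct the solution by an explicit recursion, tested against functions that are constant near $0$ and near $\infty$. Such functions see neither the singularity of the kernel nor its growth, so the passage to the limit needs no estimate of either. The same argument gives solutions for all data of finite mass and energy, under a weaker truncation. It also gives short proofs of the known results on existence and long-time behaviour for the reduced equation.

## 1. Introduction

### The equation

The energy distribution of an isotropic photon gas, scattered by electrons in equilibrium, obeys

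$$
\partial_t u(x)=\int_0^\infty b(x,y)\Big[u(y)\big(x^2+u(x)\big)e^{-x}-u(x)\big(y^2+u(y)\big)e^{-y}\Big]dy .
$$

As in [CE], the inverse temperature is normalised to $1$. Here $b(x,y)=B(x,y)/(xy)$ for $x,y>0$, and $b=0$ on the axes. The function $B\ge 0$ is continuous and symmetric on $(0,\infty)^2$. The hypotheses, with constants $\theta\in(0,1)$ and $C_*,\rho_*>0$, are:

- **(H1)** $B(x,y)=0$ unless $\theta x\le y\le x/\theta$.
- **(H2)** $B(x,y)\le C_*\,e^{(x+y)/2}/(x+y)$.
- **(H3)** $B(x,y)=0$ unless $(x-y)^2\le\rho_*^2\,xy(x+y)$.

Thus $b$ may blow up like $x^{-3}$ at the origin and grow exponentially at infinity. All the truncated kernels of [CE] satisfy these hypotheses; the Appendix checks this.

Let $\mathcal M_+$ be the set of finite nonnegative Borel measures on $[0,\infty)$, with the narrow topology. Write $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$ and $X_\eta(\mu)=\langle\mu,e^{\eta x}\rangle$. The weak form of the collision operator is

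$$
Q(\mu,\varphi)=\frac12\iint b(x,y)\big(\varphi(x)-\varphi(y)\big)\,q_\mu(dx,dy),
$$

where

$$
q_\mu(dx,dy)=e^{-x}\big(x^2dx+\mu(dx)\big)\mu(dy)-e^{-y}\big(y^2dy+\mu(dy)\big)\mu(dx).
$$

**Theorem 1.** *Assume (H1)–(H3). Let $u_0\in\mathcal M_+$ have mass $M$, and suppose that $X_\eta(u_0)<\infty$ for some $\eta\in[\frac{1-\theta}2,\frac12)$. There is a narrowly continuous curve $(u_t)_{t\ge0}$ in $\mathcal M_+$, starting at $u_0$, with the following properties.*

*(i) For every bounded Lipschitz $\varphi$, the function $t\mapsto\langle u_t,\varphi\rangle$ belongs to $W^{1,\infty}_{\rm loc}([0,\infty))$, and*

$$
\frac d{dt}\langle u_t,\varphi\rangle=Q(u_t,\varphi)\quad\text{for a.e. }t>0 .
$$

*(ii) For every $t\ge0$, the measure $u_t$ has mass $M$, and*

$$
X_\eta(u_t)\le e^{C_\eta t}X_\eta(u_0),\qquad
C_\eta=\frac{C_*}{2\theta^2}\,\frac{1-\theta}{1+\theta}\,\frac{\eta}{\frac12-\eta}.
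$$

This contains the main existence theorem of Cortés and Escobedo, the first theorem of [CE], with the same constant. Their statement takes $\eta>\frac{1-\theta}2$ and test functions $\varphi\in C^1_b$ with $\varphi'(0)=0$. Following them, we call a narrowly continuous curve a *weak solution* if it satisfies (i) for these test functions.

### Previous work

Escobedo and Mischler [EM] solved the Cauchy problem for a class of kernels that includes bounded $b$. For the untruncated physical kernel, Chane-Yook and Nouri [CN] proved local existence for small data. Ferrari and Nouri [FN] proved global existence below the Planck distribution and non-existence above it.

For the kernels considered here, the only proof I know is the one in [CE, Section 2 and Appendix A]. It has three stages.

1. The kernel is regularised, and the well-posedness theorem of [EM] supplies approximate solutions.
2. An exponential moment estimate and uniform bounds on the singular operator give compactness.
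3. The limit is taken separately in the linear and quadratic terms. This uses continuity of the integrands at the origin, convergence of the regularised linear kernels, and uniform error estimates near $0$ and $\infty$.

### What is new

The proof below needs no well-posedness theorem and none of the convergence estimates of the third stage.

We write the equation as a jump process, so that an approximate solution is given by one explicit recursion. We first test only against functions that are constant near both ends of the half-line. On each such function the regularised operator is eventually *equal* to the true one, and the true one is bounded and continuous. Equicontinuity and passage to the limit are then immediate. The singularity is estimated only once, after the solution has been constructed, to enlarge the class of test functions.

Section 2 is the entire proof of Theorem 1. It uses only dominated convergence and basic facts about narrow convergence, including Prokhorov's theorem. Sections 3 and 4 are supplements. Section 3 removes both the exponential moment and (H3), which appears to be new. Section 4 reproves the existence and long-time results of [CE] for the reduced equation.

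The ingredients have precedents. The recursion is Euler's polygon method in the form of a Markov chain; see [CS] for such an existence proof for nonlinear Fokker–Planck equations. Testing away from a singularity, and enlarging the class of test functions afterwards, is familiar in coagulation theory [N, FP]. Test functions that vanish near the origin are considered and set aside in [CE], since they give no information there. Allowing a nonzero constant near the origin keeps track of that mass. The sign of the quadratic term, and the pointwise bounds behind (3) below, are already used in [CE]; we prove what we need.

## 2. Proof of Theorem 1

### The jump rates

For $\mu\in\mathcal M_+$ of mass $M$, define the rate of jumps from $x$ to $y$ by

$$
J_\mu(x,dy)=b(x,y)\Big[y^2e^{-y}\,dy+(e^{-y}-e^{-x})_+\,\mu(dy)\Big].
$$

The second term produces only downward jumps. Since $b\,q_\mu=\mu(dy)J_\mu(y,dx)-\mu(dx)J_\mu(x,dy)$, exchanging $x$ and $y$ gives

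$$
Q(\mu,\varphi)=\iint\big(\varphi(y)-\varphi(x)\big)\,J_\mu(x,dy)\,\mu(dx)\tag{1}
$$

whenever the right side converges absolutely.

**Lemma.** *For all $x\ge0$,*

$$
\int_{y>x}e^{(y-x)/2}\,J_\mu(x,dy)\le\lambda:=\frac{C_*(1-\theta)}{\theta(1+\theta)},\tag{2}
$$

$$
\int|y-x|\,J_\mu(x,dy)\le C_*\Big(\frac2\theta+\rho_*^2M\Big)e^{(1-\theta)x/2}.\tag{3}
$$

*Inequality (2) does not require (H3).*

*Proof.* We have $J_\mu(0,\cdot)=0$, so let $x>0$. Only $y\in[\theta x,x/\theta]$ contribute. There $y/(x+y)\le1/(1+\theta)$, so (H2) gives

$$
b(x,y)\,y^2e^{-y}\le\frac{C_*}{(1+\theta)x}\,e^{(x-y)/2}.
$$

The interval $(x,x/\theta]$ has length $x(1-\theta)/\theta$, which proves (2). The same bound gives the first term of (3), because $|y-x|\le x/\theta$ and $\int_{\theta x}^\infty e^{(x-y)/2}dy=2e^{(1-\theta)x/2}$. For the second term, let $\theta x\le y<x$. By (H2) and (H3),

$$
(x-y)\,b(x,y)\,(e^{-y}-e^{-x})\le(x-y)^2\,b(x,y)\,e^{-y}\le C_*\rho_*^2\,e^{(1-\theta)x/2}.\qquad\square
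$$

### Step 1. Test functions that do not see the singularity

Let $\mathcal D$ be the set of continuous functions on $[0,\infty)$ that are constant on $[0,r]$ and constant on $[R,\infty)$, for some $0<r<R$. For $m\ge2$, let $p_m(x)$ be the point of $[1/m,m]$ nearest to $x$. If $\varphi$ is bounded and continuous, then $\varphi\circ p_m\in\mathcal D$, and $\varphi\circ p_m\to\varphi$ pointwise and boundedly. Hence $\mathcal D$ separates measures.

Let $\varphi\in\mathcal D$. By (H1), the function $b(x,y)(\varphi(y)-\varphi(x))$ vanishes outside the square $[\theta r,R/\theta]^2$. It is therefore continuous and compactly supported in $(0,\infty)^2$. Moreover, $b$ is bounded on this square. By (1), we obtain two facts.

- **(A)** On measures of mass $M$, the map $\mu\mapsto Q(\mu,\varphi)$ is narrowly continuous, and $|Q(\mu,\varphi)|\le K_\varphi$ for some constant $K_\varphi$.
- **(B)** For $n\ge n_0(\varphi)$, replacing $b$ by $\min(b,n)$ does not change $Q(\cdot,\varphi)$.

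### Step 2. The recursion

Fix $n\ge1$ and put $h=1/(n(M+2))$. Let $J^n_\mu$ be $J_\mu$ with $b$ replaced by $\min(b,n)$. Since $\int_0^\infty y^2e^{-y}dy=2$, the measure $hJ^n_\mu(x,\cdot)$ has mass at most $1$. Thus

$$
P_\mu(x,dy)=hJ^n_\mu(x,dy)+\big(1-hJ^n_\mu(x,[0,\infty))\big)\,\delta_x(dy)
$$

is a probability kernel. Define

$$
\mu_0=u_0,\qquad\mu_{j+1}=\int P_{\mu_j}(x,\cdot)\,\mu_j(dx),\qquad u^n_t=\mu_{\lfloor t/h\rfloor}.
$$

By induction, every $\mu_j$ is nonnegative and has mass $M$.

For $z\ge0$ we have

$$
e^{\eta z}-1\le\eta z e^{\eta z}\le\frac{\eta}{1-2\eta}\,e^{z/2},
$$

by the inequality $2w\le e^w$ at $w=(\frac12-\eta)z$. Take $z=y-x$, discard the downward jumps, and apply (2). This gives

$$
\int e^{\eta y}P_\mu(x,dy)\le(1+ch)\,e^{\eta x},\qquad c=\frac{\lambda\eta}{1-2\eta}=\theta C_\eta .
$$

Hence $u^n_t$ belongs to

$$
\mathcal K_t=\big\{\mu\in\mathcal M_+:\ \mu\text{ has mass }M,\ \ X_\eta(\mu)\le e^{ct}X_\eta(u_0)\big\}.
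$$

For $\varphi\in\mathcal D$ and $n\ge n_0(\varphi)$, (1) and (B) give $\langle\mu_{j+1}-\mu_j,\varphi\rangle=hQ(\mu_j,\varphi)$. Summing over $j$,

$$
\langle u^n_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^{h\lfloor t/h\rfloor}Q(u^n_s,\varphi)\,ds.\tag{4}
$$

### Step 3. The limit

The sets $\mathcal K_t$ increase with $t$. Each is closed and tight, hence narrowly compact by Prokhorov's theorem. Since $\mathcal D$ separates measures, a sequence in $\mathcal K_t$ converges narrowly as soon as its integrals against every $\varphi\in\mathcal D$ converge.

By a diagonal argument, choose a subsequence along which $u^n_t$ converges for every rational $t\ge0$. By (4) and (A), for $\varphi\in\mathcal D$ and large $n$,

$$
|\langle u^n_t-u^n_s,\varphi\rangle|\le K_\varphi\big(|t-s|+h\big).
$$

As $h\to0$, the numbers $\langle u^n_t,\varphi\rangle$ form a Cauchy sequence for every real $t\ge0$. Thus $u^n_t$ converges narrowly to some $u_t\in\mathcal K_t$. This proves (ii), since $c\le C_\eta$.

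By (A) and bounded convergence, (4) becomes

$$
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^tQ(u_s,\varphi)\,ds\tag{5}
$$

for all $\varphi\in\mathcal D$. In particular, $t\mapsto\langle u_t,\varphi\rangle$ is continuous for these $\varphi$. By the convergence criterion above, $u$ is narrowly continuous.

### Step 4. General test functions

Let $\varphi$ be bounded and $L$-Lipschitz. Then $\varphi_m=\varphi\circ p_m$ belongs to $\mathcal D$, and $|\varphi_m(y)-\varphi_m(x)|\le L|y-x|$. By (3), and because $\eta\ge\frac{1-\theta}2$,

$$
\iint|y-x|\,J_{u_s}(x,dy)\,u_s(dx)\le C_*\Big(\frac2\theta+\rho_*^2M\Big)e^{cs}X_\eta(u_0).
$$

So the integral (1) for $Q(u_s,\varphi)$ converges absolutely and is locally bounded in $s$. Apply (5) to $\varphi_m$ and let $m\to\infty$. By dominated convergence, (5) holds for $\varphi$. This is (i), and Theorem 1 is proved. $\blacksquare$

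## 3. Finite energy suffices

Hypothesis (H3) and the condition $\eta\ge\frac{1-\theta}2$ were needed only in Step 4. The equation itself supplies a time-integrated substitute for the bound used there.

**Theorem 2.** *Assume only (H1) and (H2). Let $u_0\in\mathcal M_+$ have mass $M$ and energy $E=\langle u_0,x\rangle<\infty$. There is a narrowly continuous curve $(u_t)_{t\ge0}$, starting at $u_0$, with mass $M$ and $\langle u_t,x\rangle\le E+\lambda Mt$, such that*

$$
\int_0^t\!\!\iint|y-x|\,J_{u_s}(x,dy)\,u_s(dx)\,ds\le E+2\lambda Mt,\tag{6}
$$

*and (5) holds for every bounded Lipschitz $\varphi$. In particular, Theorem 1(i) holds with $W^{1,1}_{\rm loc}$ in place of $W^{1,\infty}_{\rm loc}$.*

*Proof.* Since $z\le e^{z/2}$, inequality (2) gives $\int(y-x)_+J_\mu(x,dy)\le\lambda$. Each step of the recursion therefore increases the energy by at most $h\lambda M$. Steps 1–3 now apply with $\mathcal K_t$ replaced by the compact set of measures of mass $M$ and energy at most $E+\lambda Mt$. They give a narrowly continuous curve satisfying (5) on $\mathcal D$.

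Use (5) with $\varphi=p_m$, together with $|z|=2z_+-z$ and $(p_m(y)-p_m(x))_+\le(y-x)_+$. We obtain

$$
\int_0^t\!\!\iint|p_m(y)-p_m(x)|\,J_{u_s}(x,dy)\,u_s(dx)\,ds\le2\lambda Mt+\langle u_0-u_t,p_m\rangle\le2\lambda Mt+E+\frac Mm .
$$

Fatou's lemma gives (6). This is the domination needed in Step 4. $\blacksquare$

## 4. The reduced equation

The second part of [CE] concerns the equation with only the quadratic terms:

$$
\partial_tu_t=W_t\,u_t,\qquad W_t(x)=\int b(x,y)(e^{-x}-e^{-y})\,u_t(dy).\tag{7}
$$

In this section we assume (H1)–(H3), delete the term $y^2e^{-y}dy$ from $J_\mu$, and define $Q$ by (1).

**Existence.** There are now no upward jumps, so Section 2 applies with $c=0$ and any $\eta\ge\frac{1-\theta}2$. Whenever $X_\eta(u_0)<\infty$, it gives a weak solution of (7) with constant mass and $X_\eta(u_t)\le X_\eta(u_0)$. This is the existence theorem of [CE, Section 5.1].

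**A representation formula.** Let $u$ be any weak solution of (7). By mollifying the test function, we see that it satisfies (5) for all $\varphi\in\mathcal D$. By (H1), $W$ is continuous on $[0,\infty)\times(0,\infty)$. For $\varphi\in C_c((0,\infty))$, identity (5) reads

$$
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\langle u_s,\varphi W_s\rangle\,ds .
$$

Since $\varphi W_s\in C_c((0,\infty))$, this identity can be iterated. The $N$th remainder is $O((Ct)^N/N!)$, where $C$ bounds $|W|$ on $[0,t]\times\operatorname{supp}\varphi$. Summing the series gives

$$
u_t=\exp\Big(\int_0^tW_s\,ds\Big)u_0\quad\text{on }(0,\infty).\tag{8}
$$

### Flat data

**Theorem 3** (Cortés–Escobedo). *Let $u_0\ge0$ be an integrable function, and let $\eta\ge\frac{1-\theta}2$. Suppose that $\int_0^\infty(e^{\kappa x^{-3/2}}+e^{\eta x})u_0\,dx<\infty$ for all $\kappa>0$. Then the solution constructed above belongs to $C([0,\infty);L^1)$, conserves mass, is given by (8), and satisfies*

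$$
u_t(x)\le e^{C_0tx^{-3/2}}u_0(x),\qquad C_0=C_*\rho_*X_\eta(u_0)/\sqrt2 .
$$

The constant in [CE] is larger: it has $\sqrt{\theta(1+\theta)}$ in place of $\sqrt2$.

*Proof.* For $0<x<y\le x/\theta$, (H2) and (H3) give

$$
b(x,y)(e^{-x}-e^{-y})\le\frac{C_*\rho_*\,e^{(y-x)/2}}{\sqrt{xy(x+y)}}\le\frac{C_*\rho_*}{\sqrt2\,x^{3/2}}\,e^{\eta y}.
$$

Hence $W_t(x)\le C_0x^{-3/2}$, and (8) gives the stated bound on $(0,\infty)$.

The same estimate bounds the total mass of $J_{u_t}(x,dy)\,u_t(dx)$ by $C_0\int_{(0,\infty)}x^{-3/2}u_t(dx)$. By the hypothesis on $u_0$, this is locally bounded in $t$. Dominated convergence therefore extends (5) to $\varphi=\mathbf 1_{\{0\}}$. Since $b=0$ on the axes, we get $u_t(\{0\})=0$. Continuity in $L^1$ follows from (8) by dominated convergence. $\blacksquare$

### Long-time behaviour

Let $S=\operatorname{supp}u_0$. A *gap* is a nonempty interval $(a,a')$ that is disjoint from $S$ and has both endpoints in $S$. Call it *wide* if $b=0$ on $[0,a]\times[a',\infty)$. Two points of $S$ lie in the same *block* if no wide gap separates them. Blocks are closed. For the kernels of [CE] they are the sets denoted there by $A_n(u_0)$.

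**Theorem 4** (Cortés–Escobedo). *Suppose also that $B(x,x)>0$ for all $x>0$, as holds for the truncated Compton kernel. Every weak solution of (7) converges narrowly, as $t\to\infty$, to a measure $\mu$ with at most countable support. Moreover:*

1. *$\operatorname{supp}\mu\subset S$;*
2. *$b(x,y)=0$ for all distinct $x,y\in\operatorname{supp}\mu$;*
3. *$\mu(A)=u_0(A)$ for every block $A$;*
4. *if $A$ is a block and $\min A>0$, then $\mu$ has an atom at $\min A$.*

We use the monotonicity of the distribution function, observed in [CE]. Their variational characterisation of the limits is not needed.

*Proof.* **Convergence.** If $\varphi\in\mathcal D$ is nonincreasing, then $Q(\cdot,\varphi)\ge0$. Approximating $\mathbf 1_{[0,x]}$ by such functions shows that $u_t([0,x])$ is nondecreasing in $t$. So the family $(u_t)$ is tight and its distribution functions converge. It therefore has a narrow limit $\mu$, of the same mass, and

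$$
\mu([0,x])\ge u_0([0,x])\quad\text{for all }x\ge0.\tag{9}
$$

**Property 1.** By (8), $u_t$ is carried by $S\cup\{0\}$. If $0\notin S$, take $\varphi\in\mathcal D$ with $\varphi(0)=1$ and $\varphi=0$ on $S$. Then $Q(u_t,\varphi)=0$, so $u_t(\{0\})=0$. Thus every $u_t$, and hence $\mu$, is carried by the closed set $S$.

**Property 2.** The function $t\mapsto\langle u_t,p_m\rangle$ is bounded. By (A), its derivative tends to $Q(\mu,p_m)$, which must therefore be zero. The integrand

$$
b(x,y)\,(e^{-y}-e^{-x})_+\,\big(p_m(y)-p_m(x)\big)
$$

is continuous and nonpositive, so it vanishes on $(\operatorname{supp}\mu)^2$. As $m$ is arbitrary, property 2 follows. Since $b>0$ near $(x,x)$ for each $x>0$, every positive point of $\operatorname{supp}\mu$ is isolated. In particular, the support is at most countable.

**Property 3.** Given a wide gap $(a,a')$, take $\varphi\in\mathcal D$ equal to $1$ on $[0,a]$ and to $0$ on $[a',\infty)$. Then $Q(u_t,\varphi)=0$ for all $t$, so $\mu([0,a])=u_0([0,a])$.

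Let $A$ be a block, $k=\min A$, and $S_A=S\cap[0,k)$. Then $S_A$ is the union of the sets $S\cap[0,a]$ over the wide gaps to the left of $A$. Likewise, $S_A\cup A$ is the intersection of $S$ with the intervals $[0,a]$ over the wide gaps to its right. Both families are countable and nested. Hence $\mu$ and $u_0$ agree on $S_A$ and on $S_A\cup A$, and therefore on $A$.

**Property 4.** Let $k>0$. Since $b>0$ near $(k,k)$, all points of $S$ close to $k$ belong to $A$. Thus $u_0([k,k+\varepsilon])>0$ for every $\varepsilon>0$. Subtracting $\mu(S_A)=u_0(S_A)$ from (9) gives

$$
\mu([k,k+\varepsilon])\ge u_0([k,k+\varepsilon])>0 .
$$

So $k\in\operatorname{supp}\mu$. It is isolated there, and hence an atom. $\blacksquare$

## Appendix. Comparison with the setting of [CE]

**The support.** In [CE], the condition in (H3) is imposed on a square $[0,\delta_*]^2$, and the condition in (H1) outside it. The constant $\rho_*$ is chosen so that the two boundaries meet. This means that $\rho_*^2\delta_*=g(\theta)$, where $g(\sigma)=(1-\sigma)^2/(\sigma(1+\sigma))$ is decreasing on $(0,1]$.

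For $y=\sigma x\le x$, the condition in (H3) reads $g(\sigma)\le\rho_*^2x$, and the condition in (H1) reads $g(\sigma)\le\rho_*^2\delta_*$. The support in [CE] is therefore given by $g(\sigma)\le\rho_*^2\min(x,\delta_*)$, and both conditions hold on all of it.

**The physical kernel.** The truncated Compton kernel is $B=\Phi\mathcal B$. Here $\Phi$ is a continuous symmetric cutoff with the support just described, equal to $1$ near the diagonal. With the momentum transfer $w$ as integration variable and electron mass $m_e$,

$$
\mathcal B(x,y)=\frac{e^{(x+y)/2}}{xy}\int_{|x-y|}^{x+y}\bigg[1+\Big(\frac{x^2+y^2-w^2}{2xy}\Big)^2\bigg]\exp\Big(-\frac{m_e(x-y)^2}{2w^2}-\frac{w^2}{8m_e}\Big)dw .
$$

The integrand lies in $(0,2]$, and the interval has length $2\min(x,y)$. Hence $\mathcal B$ is positive, symmetric and continuous on $(0,\infty)^2$, and $\mathcal B\le8e^{(x+y)/2}/(x+y)$. This gives (H2).

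**The value at the origin.** For $\varphi\in C^1_b$, (H2) and (H3) give

$$
\big|b(x,y)(e^{-x}-e^{-y})(\varphi(x)-\varphi(y))\big|\le C_*\rho_*^2\,e^{|x-y|/2}\sup_{[0,\max(x,y)]}|\varphi'| .
$$

If $\varphi'(0)=0$, this tends to $0$ at the origin. So our convention $b(0,0)=0$ agrees with the extension by continuity used in [CE].
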